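# Automorphic Lie Algebras as Invariants of Integrable Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Automorphic Lie Algebras were introduced to classify integrable partial differential equations: each of them supplies the Lax pairs of a hierarchy of evolution systems. We prove that this passage can be reversed. For a nonresonant system of such a hierarchy, with any simple base Lie algebra and in any genus, we determine all Lax pairs, of all sizes and all differential orders. Up to local gauge equivalence they are the smooth finite dimensional representations of the direct sum of the Automorphic Lie Algebra and an explicit two-step nilpotent algebra.

We then show that a single system of order at least two determines its Automorphic Lie Algebra up to isomorphism. Two such systems are related by a Bäcklund transformation precisely when their Lie algebras are commensurable, compatibly with the flows. Both results rest on the fact that the action of the affine Kac–Moody algebra lifts canonically to every finite dimensional covering of the system.

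## 1 From Equations to Lie Algebras

An integrable equation is usually recognised by a linear problem. Write $D_x,D_t$ for the total derivatives of an evolution system.

**Definition 1.1 (Lax pair).** A *Lax pair* consists of square matrices $U,V$, depending holomorphically on the unknowns and finitely many of their derivatives, such that $[D_x+U,D_t+V]=0$. Two Lax pairs are *gauge equivalent* if their operators are conjugate by an invertible matrix of the same kind.

Many Lax pairs take values in the following algebras.

**Definition 1.2 (Automorphic Lie Algebra [16]).** Let a finite group $G$ act faithfully on a compact Riemann surface $\Sigma$, and by automorphisms on a complex simple Lie algebra $\mathfrak g$. Let $\Gamma\subset\Sigma$ be an orbit. The *Automorphic Lie Algebra*
$$\mathfrak A=(\mathfrak g\otimes\mathcal M(\Sigma)_\Gamma)^G$$
consists of the equivariant meromorphic maps $\Sigma\to\mathfrak g$ with poles in $\Gamma$.

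We assume that the stabiliser of a point of $\Gamma$ acts on $\mathfrak g$ by inner automorphisms. For a generic orbit this is no restriction.

### 1.1 Motivation

Reduction groups [17] and Automorphic Lie Algebras were devised to organise the search for integrable equations. Knibbeler's thesis [10] studies when two of these algebras are isomorphic. It closes by observing that the equations depend only on the Lie algebra, whereas their Lax pairs appear to depend on the reduction group.

A classification of the algebras classifies the equations only if the dependence also runs backwards. A priori, nonisomorphic algebras could give one equation in different variables. An equation could also have Lax pairs unrelated to the algebra that produced it.

### 1.2 The History of the Problem

On the algebraic side, classification results were obtained for the sphere in [13, 11] and for tori in [12]. Bury and Mikhailov [2] derive integrable systems from Automorphic Lie Algebras.

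The attempt to recover a Lie algebra from an equation starts with Wahlquist and Estabrook [21]. Their algebra governs Lax pairs of lowest differential order and is given by generators and relations. It was identified for the Korteweg–de Vries equation by van Eck [4], and for the Landau–Lifshitz equation by Roelofs and Martini [19].

The closest earlier work is that of Igonin [8]. He introduced *fundamental algebras*, which govern all differential orders, and described them for the KdV and Krichever–Novikov equations. He also used their subalgebras of finite codimension to exclude Bäcklund transformations. Igonin and Manno [9] treat multicomponent systems, including the nonlinear Schrödinger and Landau–Lifshitz equations. These computations are made equation by equation. We know of none that covers an arbitrary base Lie algebra or reduction group.

### 1.3 The Perspective of This Paper

**Question 1.3 (Reconstruction question).** Does an integrable system determine its Automorphic Lie Algebra, and do all its Lax pairs come from that algebra?

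We answer both parts for the systems of Definition 2.6. They include the Zakharov–Shabat, $n$-wave and Landau–Lifshitz systems and their analogues for every algebra of Definition 1.2. Theorem 4.2 classifies their Lax pairs, and Theorem 4.4 decides when two of them are related by a Bäcklund transformation. Corollary 4.6 shows that the Automorphic Lie Algebra is an invariant of the equation. All statements are local.

The method is to lift the root vectors of the loop algebra using the $x$-flow alone. The $t$-flow then forces the lifts to satisfy the Steinberg relations. This plan is borrowed from the proof of cocycle rigidity for abelian actions by Damjanović and Katok [3]. The use of resonances between dispersion laws goes back to Zakharov and Schulman [22].

Section 2 constructs the systems, Section 3 proves the lifting theorem and Section 4 draws the consequences.

## 2 Preliminaries

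The construction in this section is the familiar one on double quotients of loop groups, cf. [1, 5, 7, 15]. We present it in the form needed later.

### 2.1 Equations and Coverings

A *space* has countably many coordinates. A *function* is a holomorphic germ at the origin in finitely many of them. The functions form a local integral domain $\mathcal O$. A *vector field* is a possibly infinite sum $\sum f_i\partial_i$. Maps preserve the origin and are given by substituting functions for coordinates. An *equation* is a space with two commuting vector fields $D_x,D_t$.

**Definition 2.1 (Covering [14]).** A *covering* of an equation $\mathcal E$ is a space $\mathcal E\times F$, with $F$ of finite dimension, together with commuting lifts of $D_x$ and $D_t$. A *Bäcklund transformation* between $\mathcal E$ and $\mathcal E'$ is an isomorphism of equations between a covering of $\mathcal E$ and a covering of $\mathcal E'$.

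A vector field on $\mathcal E\times F$ is *vertical* if it kills the functions on $\mathcal E$. We regard matrices as linear vector fields, so that Lax pairs are the linear coverings. Explicit dependence on $x$, $t$ or a spectral parameter is included, since these can be taken as coordinates on $F$.

### 2.2 Lattices

Let $\mathfrak h\subset\mathfrak g$ be a Cartan subalgebra with roots $\Phi$ and Chevalley root vectors $e_\alpha$. Put
$$\mathfrak m=\bigoplus_{\alpha\in\Phi}\mathbb Ce_\alpha,\qquad L=\mathfrak g((z)),\qquad L_j=z^j\mathfrak g[[z]],\qquad \mathfrak h_j=z^j\mathfrak h[[z]].$$
The *order* of a series is its lowest exponent.

Let $\hat L=L\oplus\mathbb Cc$ be the central extension with cocycle $\omega(v,w)=\operatorname{Res}(dv,w)$, where $(\cdot,\cdot)$ is the Killing form. It is generated by $\mathfrak m((z))$. By Garland's theorem [6], $\mathfrak g[z,z^{-1}]\oplus\mathbb Cc$ is the universal central extension of $\mathfrak g[z,z^{-1}]$.

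The centroid of $L$ is $\mathbb C((z))$. Hence every isomorphism between two such loop algebras is semilinear over a substitution $z\mapsto c_1z+c_2z^2+\cdots$ with $c_1\neq0$.

**Definition 2.2 (Lattice).** A *lattice* is a subalgebra $\mathfrak A\subset L$ such that $\mathfrak A\cap L_0$ and $L/(\mathfrak A+L_0)$ have finite dimension. Its preimage in $\hat L$ is $\hat{\mathfrak A}$. Two lattices are *commensurable* if their intersection has finite codimension in both.

A lattice meets $L_j$ trivially for large $j$. Therefore it contains no nonzero ideal of $L$, because an element of such an ideal commutes with $L_j$ for large $j$.

**Example 2.3.** Automorphic Lie Algebras are lattices. Let a point of $\Gamma$ have a stabiliser of order $\nu$. A generator acts on a suitable local coordinate by $\zeta\mapsto\epsilon\zeta$, and on $\mathfrak g$ by $\mu(\epsilon)$ for a cocharacter $\mu$ of the adjoint group. Laurent expansion followed by $\mu(\zeta)^{-1}$ embeds $\mathfrak A$ in $L$, with $z=\zeta^\nu$. The two finiteness conditions follow from the Riemann–Roch theorem and averaging over $G$. By the residue theorem $\omega|_{\mathfrak A}$ is a coboundary, so $\hat{\mathfrak A}\cong\mathfrak A\oplus\mathbb Cc$.

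### 2.3 The Systems of a Lattice

Choose $k\ge0$ with $\mathfrak A\cap L_k=0$. Since $\mathfrak g$ is spanned by nilpotent elements, there are ad-nilpotent $v_1,\dots,v_r\in L$ giving a basis of $L/(\mathfrak A+L_k)$. Consider the family
$$g=s(y)\,e^{q}e^{h},\qquad s(y)=e^{y_1v_1}\cdots e^{y_rv_r},\qquad q\in z^k\mathfrak m[[z]],\quad h\in\mathfrak h_k .$$
Let $\mathcal Y=\mathcal Y(\mathfrak A)$ be the space whose coordinates are the $y_i$ and the coefficients $q_i,h_i$ of $z^i$ in $q,h$.

We let $g$ act on $\hat L$ by the adjoint action. Let $\theta=dg\,g^{-1}$, computed factor by factor in $\hat L$. For $v\in\hat L$ and vector fields $\eta,\eta'$,
$$\eta(gv)=[\theta(\eta),gv],\qquad \eta\theta(\eta')-\eta'\theta(\eta)-\theta([\eta,\eta'])=[\theta(\eta),\theta(\eta')].\tag{1}$$

**Lemma 2.4.** For $v\in\hat L$ there are a unique vector field $\xi_v$ and a unique $A(v)\in\hat{\mathfrak A}\otimes\mathcal O$ with
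$$gv=A(v)+\theta(\xi_v).\tag{2}$$
The map $v\mapsto\xi_v+A(v)$ is a homomorphism of Lie algebras. The field $\xi_v$ vanishes at the origin if and only if $v\in\hat{\mathfrak A}$. For $v\in L_k$ we have $A(v)=0$, and $\xi_v$ is the left invariant field on the factor $e^qe^h\in\exp L_k$.

*Proof.* The values of $\theta$ along $\exp L_k$ fill $s(y)L_k$, which contains $L_j$ for some $j$. Modulo $\hat{\mathfrak A}+L_j$, equation (2) is a finite square linear system. It is invertible at the origin by the choice of the $v_i$. This gives existence, uniqueness and the last two claims. By (1),
$$\xi_vA(w)-\xi_wA(v)+[A(v),A(w)]=g[v,w]-\theta([\xi_v,\xi_w]).$$
The homomorphism property follows by uniqueness. ∎

Thus $L$ acts on $\mathcal Y$. The action is faithful, since its kernel is an ideal inside $\mathfrak A$. For $j\geq k$, a function has *level* $j$ if it is killed by $L_j$. Equivalently, it depends only on $y$ and on the $q_i,h_i$ with $i<j$. Moving the origin to a nearby point $g$ replaces $\mathfrak A$ by $g^{-1}\mathfrak A$, so nothing is lost by working at the origin.

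**Lemma 2.5.** Let $\mathfrak B\subset\mathfrak A$ be lattices. For any choices in the construction there is an $L$-equivariant map $\mathcal Y(\mathfrak B)\to\mathcal Y(\mathfrak A)$. In suitable coordinates it is a product projection with fibre of dimension $\dim\mathfrak A/\mathfrak B$.

*Proof.* By moving nilpotent factors from $\exp L_k$ into $s$, write the two families as $s(y)\exp L_j$ and $s'(y')\exp L_j$, with the same large $j$. Here $s$ belongs to $\mathfrak A$.

On the larger family $s(y)s'(y')\exp L_j$, consider the fields $\eta$ with $\theta(\eta)\in\hat{\mathfrak A}\otimes\mathcal O$. By the linear algebra of Lemma 2.4 they form a distribution of finite rank, complementary to $\{y'=0\}$. It is integrable by (1) and invariant under right translations, so it is a foliation at every finite level.

Solutions $\xi_v$ of (2) on the larger family are unique modulo this distribution, and they normalise it by (1). Projection along the leaves therefore maps $\{y=0\}$ equivariantly to $\{y'=0\}$. At level $i$ its differential at the origin is the surjection $L/(\mathfrak B+L_i)\to L/(\mathfrak A+L_i)$. Now apply the inverse function theorem. ∎

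Choose $N\geq1$ and two elements of $\mathfrak h((z))$,
$$a=a_{-1}z^{-1}+\cdots,\qquad b=b_{-N}z^{-N}+\cdots,$$
with $a_{-1}$ and $b_{-N}$ regular. Put $d_\alpha=\alpha(b_{-N})/\alpha(a_{-1})^N$. We always assume that $(a,b)$ is *nonresonant*:
$$d_\alpha\ne d_\beta\ \text{ for }\ \beta\ne\pm\alpha,\qquad\text{and }N=2\text{ if }\mathfrak g=\mathfrak{sl}_2.\tag{3}$$
The inequalities hold for generic leading coefficients.

**Definition 2.6 (The system of a lattice).** The *system* $\mathcal E=\mathcal E(\mathfrak A,a,b)$ of order $N$ is the space $\mathcal Y/\exp\mathfrak h_k$, with coordinates $y,q$, and with $D_x=\xi_a$, $D_t=\xi_b$. A *system of an Automorphic Lie Algebra* is a system of any image of its lattice under an automorphism of $L$.

The fields descend because $\mathfrak h((z))$ is abelian. Modulo $c$, the elements $A(a),A(b)$ form the usual $\mathfrak A$-valued Lax pair. Increasing $k$ adjoins finitely many potentials $h_i$, and we suppress $k$ in the notation.

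**Proposition 2.7.** Put $u=q_k$. Then $y,u,u_x,u_{xx},\dots$ are coordinates on $\mathcal E$, in which it has the form
$$u_t=P(y,u,\dots,\partial_x^Nu),\qquad y_x=Q(y,u),\qquad y_t=Q'(y,u,\dots,\partial_x^{N-1}u).$$

*Proof.* The fields $D_x$ and $D_t$ raise the level by at most $1$ and $N$ respectively. If $\phi$ has level $j+1$, then
$$\xi_{z^{j+1}e_\alpha}D_x\phi=-\alpha(a_{-1})\,\xi_{z^je_\alpha}\phi.$$
So the Jacobian matrix of $(y,u,\dots,D_x^iu)$ with respect to $(y,q_k,\dots,q_{k+i})$ is block triangular and invertible at the origin. ∎

**Example 2.8.** If $L=\mathfrak A\oplus L_k$ there are no variables $y$.

For $\mathfrak A=\mathfrak g[z^{-1}]$ and $k=1$ we obtain the Zakharov–Shabat systems. Among them are the $n$-wave system and the nonlinear Schrödinger system.

If $\Sigma$ is the sphere, $\Gamma$ is generic and $\mathfrak g^G=0$, averaging principal parts gives $L=\mathfrak A\oplus L_0$. We obtain a magnet-type system for the field $e^ua_{-1}$ on an adjoint orbit. With $(\mathbb Z/2)^2$ acting on a torus by translations and faithfully on $\mathfrak{sl}_2$, the construction gives the Landau–Lifshitz equation.

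## 3 Lifting the Loop Algebra

Fix a covering $\mathcal E\times F$ and pull it back to $\mathcal Y\times F$. Extend each $\xi_v$ by letting it kill the coordinates of $F$. The abelian algebra
$$\mathfrak n=\mathfrak h_k\oplus\mathbb Ca\oplus\mathbb Cb$$
acts by commuting lifts $\nabla_n$ of $\xi_n$. Here $\nabla_a,\nabla_b$ are given by the covering, and $\nabla_n=\xi_n$ for $n\in\mathfrak h_k$.

### 3.1 Root Fields

Choose $l\ge\max(k,1)$ such that $L_l$ kills the coefficients of the vertical fields $\nabla_a-\xi_a$ and $\nabla_b-\xi_b$. Then
$$[\nabla_n,\xi_v]=\xi_{[n,v]},\qquad n\in\mathfrak n,\ v\in L_l.\tag{4}$$
The series $\alpha(a)$ has order $-1$. For $f\in\mathbb C((z))$ we may therefore define
$$X_\alpha(f)=(\operatorname{ad}\nabla_a)^j\,\xi_{\alpha(a)^{-j}fe_\alpha},\qquad j\gg0.\tag{5}$$
By (4) this does not depend on $j$. It is a lift of $\xi_{fe_\alpha}$, and it equals $\xi_{fe_\alpha}$ if $\operatorname{ord}f\ge l$. Since the $\nabla_n$ commute,
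$$[\nabla_n,X_\alpha(f)]=X_\alpha(\alpha(n)f),\qquad n\in\mathfrak n.\tag{6}$$

**Lemma 3.1.** If $\sum_{i=1}^r\operatorname{ord}f_i\ge rl$, then $X_{\alpha_1}(f_1)\cdots X_{\alpha_r}(f_r)$ kills the coordinates of $F$.

*Proof.* Define spaces of functions $\mathcal W_w$ recursively. Put $\mathcal W_w=0$ for $w<0$. For $w\ge0$, let $\phi\in\mathcal W_w$ if
$$\xi_v\phi\in\mathcal W_{w-(j-l+1)}\qquad\text{for all }j\ge l,\ v\in L_j.$$
The coordinates of $F$ lie in $\mathcal W_0$.

Since $[L_0,L_j]\subset L_j$, induction on $w$ shows that $L_0$ preserves $\mathcal W_w$. So the displayed inclusion also holds for $j=l-1$. For $v\in L_j$ and $j\geq l$, equation (4) gives
$$\xi_v\nabla_a\phi=\nabla_a\xi_v\phi+\xi_{[v,a]}\phi,\qquad [v,a]\in L_{j-1}.$$
A second induction now gives $\nabla_a\mathcal W_w\subset\mathcal W_{w+1}$.

By (5), $X_\alpha(f)$ maps $\mathcal W_w$ to $\mathcal W_{w-(\operatorname{ord}f-l+1)}$ for every $f\neq 0$. The product in the statement thus maps $\mathcal W_0$ to zero. ∎

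### 3.2 Resonances

**Lemma 3.2.** Let $\Delta(f_1,\dots,f_r)$ be a multilinear map from $\mathbb C((z))^r$ to vector fields, vanishing when $\sum\operatorname{ord}f_i$ is large. Suppose that, for roots $\alpha_1,\dots,\alpha_r$,
$$[\nabla_n,\Delta(f_1,\dots,f_r)]=\sum_i\Delta(f_1,\dots,\alpha_i(n)f_i,\dots,f_r),\qquad n=a,b.$$
If the equations $\sum\kappa_i=0$ and $\sum d_{\alpha_i}\kappa_i^N=0$ have no common solution in $(\mathbb C^*)^r$, then $\Delta=0$.

*Proof.* The vanishing hypothesis shows that $\Delta$ is determined by its values on monomials. Regard these values as a linear map on $\mathbb C[z_1^{\pm1},\dots,z_r^{\pm1}]$. If it is nonzero, there is a largest total degree $w$ in which it is nonzero.

Apply the hypothesis with $n=a$ to monomials of degree $w+1$, and with $n=b$ to monomials of degree $w+N$. The left sides vanish, and on the right only the leading terms of $a$ and $b$ contribute. Hence $\Delta$ kills the degree $w$ part of the homogeneous ideal generated by
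$$\sum_i\alpha_i(a_{-1})z_i^{-1}\qquad\text{and}\qquad\sum_i\alpha_i(b_{-N})z_i^{-N}.$$
Put $\kappa_i=\alpha_i(a_{-1})/z_i$. By the Nullstellensatz this is the unit ideal, a contradiction. ∎

For $\beta\neq-\alpha$ write $[e_\alpha,e_\beta]=\varepsilon_{\alpha\beta}e_{\alpha+\beta}$, read as zero if $\alpha+\beta\notin\Phi$. Put $R_\alpha(f,f')=[X_\alpha(f),X_{-\alpha}(f')]$.

**Proposition 3.3.** The root fields satisfy
$$[X_\alpha(f),X_\beta(f')]=\varepsilon_{\alpha\beta}X_{\alpha+\beta}(ff'),\qquad\beta\ne-\alpha,\tag{7}$$
$$[R_\alpha(f,f'),X_\beta(f'')]=\beta(\alpha^\vee)X_\beta(ff'f''),\qquad\beta\in\Phi.\tag{8}$$

*Proof.* In each relation the difference $\Delta$ of the two sides is vertical, because the relation holds in $L$. By Lemma 3.1 it vanishes in large total order. By (6) it satisfies the identity of Lemma 3.2, for the roots $(\alpha,\beta)$ and $(\alpha,-\alpha,\beta)$ respectively.

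Let $\beta\ne\pm\alpha$. If $\kappa_2=-\kappa_1\neq0$, then (3) gives
$$d_\alpha\kappa_1^N+d_\beta\kappa_2^N=(d_\alpha-d_{-\beta})\kappa_1^N\ne0.$$
This proves (7) for such $\beta$. It also proves (8) for such $\beta$, since expanding the left side by the Jacobi identity involves only brackets of nonproportional roots.

Suppose the rank is at least two. Then $\alpha=\beta+\gamma$ for roots $\beta,\gamma\ne\pm\alpha$, and $X_\alpha(f)$ is a nonzero multiple of $[X_\beta(f),X_\gamma(1)]$. The same holds for $-\alpha$, so the Jacobi identity gives the remaining cases of (8). It also expresses $[X_\alpha,X_\alpha]$ through $[X_{\alpha+\beta},X_\gamma]$ and $[X_\beta,X_{\alpha+\gamma}]$. These vanish, because the roots in each pair are nonproportional and have sum $2\alpha\notin\Phi$.

Suppose $\mathfrak g=\mathfrak{sl}_2$, so that $N=2$ and $d_{-\alpha}=-d_\alpha$. On $\sum\kappa_i=0$, the second polynomial of Lemma 3.2 equals $2d_\alpha\kappa_1^2$ for $(\alpha,\alpha)$ and $-2d_\alpha\kappa_1\kappa_3$ for $(\alpha,-\alpha,\alpha)$. Neither vanishes. The last case follows by exchanging $\alpha$ and $-\alpha$. ∎

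### 3.3 The Lifting Theorem

An action of $\hat L$ is *smooth* if every function is killed by some $L_j$.

**Theorem 3.4.** There is a unique smooth action $X$ of $\hat L$ on $\mathcal Y\times F$ which lifts $\xi$ and satisfies
$$[\nabla_n,X(m)]=X([n,m]),\qquad n\in\mathfrak n,\ m\in\mathfrak m((z)).$$

*Proof.* A smooth lift equals $\xi$ on some $L_j$. It is then given on the root spaces by (5), and these generate $\hat L$. This proves uniqueness.

Let $\mathfrak S$ be the span of the $X_\alpha(f)$ and $R_\alpha(f,f')$, for Laurent polynomials $f,f'$. By Proposition 3.3 it is a Lie algebra. Projection to $\mathcal Y$ maps it onto $\mathfrak g[z,z^{-1}]$. An element of the kernel is a combination of the $R_\alpha$, and by (8) it commutes with every root field. So $\mathfrak S$ is a central extension.

Garland's theorem gives a homomorphism $X:\mathfrak g[z,z^{-1}]\oplus\mathbb Cc\to\mathfrak S$ lifting $\xi$. The difference $X(fe_\alpha)-X_\alpha(f)$ is central, and $\operatorname{ad}X(\alpha^\vee)$ multiplies it by $2$. Hence it is zero. For $j\ge2l$ we then have
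$$X(z^j\alpha^\vee)=R_\alpha(z^l,z^{j-l})=\xi_{z^j\alpha^\vee}.$$
Extend $X$ to $\hat L$ by putting $X=\xi$ on $L_{2l}$. On a given function, the identity $[X(v),X(w)]=X([v,w])$ involves only sufficiently long truncations of $v$ and $w$, so it continues to hold. The remaining claim is (6). ∎

## 4 Structure Theory for Integrable Systems

We extend $\xi$ and $X$ linearly to Laurent series whose coefficients are functions. This is well defined by smoothness.

### 4.1 All Lax Pairs

**Definition 4.1 (Fundamental Lie algebra).** Let $\mathfrak n^\flat$ be a copy of $\mathfrak n$. Define $\mathfrak F=\hat{\mathfrak A}\oplus\mathfrak n^\flat$, with the bracket of $\hat{\mathfrak A}$ and
$$[\hat{\mathfrak A},\mathfrak n^\flat]=0,\qquad[n^\flat,n'^\flat]=-\omega(n,n')c.$$
An action or representation of $\mathfrak F$ is *smooth* if it kills some $\mathfrak h_j^\flat$.

For an Automorphic Lie Algebra, Example 2.3 shows that $\mathfrak F$ is the direct sum of $\mathfrak A$ and the nilpotent algebra $\mathfrak n^\flat\oplus\mathbb Cc$. Recall that $h$ is a coordinate on $\mathcal Y$, and put
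$$U_n=A(n)+(n-\xi_nh)^\flat-\omega(h,n)c,\qquad n\in\mathfrak n.$$

**Theorem 4.2.** For every smooth action $\rho$ of $\mathfrak F$ by vector fields on a finite dimensional germ $F$, the fields
$$D_x+\rho(U_a),\qquad D_t+\rho(U_b)\tag{9}$$
define a covering of $\mathcal E$. Every covering is isomorphic to one of these, and $\rho$ is unique up to a change of coordinates on $F$.

Likewise, (9) gives a bijection from the isomorphism classes of smooth finite dimensional representations of $\mathfrak F$ to the gauge classes of Lax pairs of $\mathcal E$.

*Proof.* Given $\rho$, put
$$X(v)=\xi_v+\rho(A(v)),\qquad\nabla_n=X(n)+\rho(n^\flat).\tag{10}$$
By Lemma 2.4, $X$ is a smooth action of $\hat L$. The $\nabla_n$ commute, because the two central terms cancel. Conjugation by $\exp\rho(h^\flat)$ turns $\nabla_n$ into $\xi_n+\rho(U_n)$. For $n\in\mathfrak h_k$ we have $U_n=0$. Hence the conjugates of $\nabla_a$ and $\nabla_b$ commute with $\xi_{\mathfrak h_k}$ and descend to the covering (9).

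Conversely, take any covering, and let $X$ be its lift from Theorem 3.4. The fields $Z(n)=\nabla_n-X(n)$ are vertical. They commute with $X(\mathfrak m((z)))$, hence with $X(\hat L)$. Since the $\nabla_n$ commute,
$$[Z(n),Z(n')]=-\omega(n,n')X(c).$$
Also $Z$ vanishes on some $\mathfrak h_j$. Restricting $X(\hat{\mathfrak A})$ and $Z$ to the fibre over the origin therefore gives a smooth action $\rho$ of $\mathfrak F$. We show that a change of fibre coordinates brings $X$ and $\nabla$ to the form (10).

For $\hat L$-valued functions $v,w$ on $\mathcal Y$ we have
$$[X(v),X(w)]=X([v,w]+\xi_vw-\xi_wv).\tag{11}$$
Put $\vartheta=g^{-1}\theta$. By (2), $\tilde\eta=X(\vartheta(\eta))$ is a lift of the vector field $\eta$, and $X(g^{-1}w)$ is vertical for $w\in\hat{\mathfrak A}$. From (1) we obtain
$$\eta\vartheta(\eta')-\eta'\vartheta(\eta)+[\vartheta(\eta),\vartheta(\eta')]=\vartheta([\eta,\eta']),\qquad \eta(g^{-1}w)=-[\vartheta(\eta),g^{-1}w].$$
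With (11), these identities say that $\eta\mapsto\tilde\eta$ is a flat connection and that $X(g^{-1}w)$ is parallel. The fields $Z(n)$ are parallel as well.

For all but finitely many coordinate fields $\partial$, the series $\vartheta(\partial)$ has order at least $2l$, so that $\tilde\partial=\partial$. By flatness, the connection does not depend on these coordinates. The Frobenius theorem in the remaining finitely many variables trivialises it, by a transformation which is the identity over the origin.

Parallel fields are now constant, so $X(g^{-1}w)=\rho(w)$ and $Z(n)=\rho(n^\flat)$. Since $v=\vartheta(\xi_v)+g^{-1}A(v)$, we have reached (10). The composite of this transformation with $\exp\rho(h^\flat)$ commutes with $\xi_{\mathfrak h_k}$. It descends to an isomorphism between the given covering and (9).

The lift $X$ is unique, so isomorphic coverings give isomorphic actions, and the covering (9) gives back $\rho$. If the covering is linear, then so are the fields (5), their brackets and the transformations above. This proves the statement on Lax pairs. ∎

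**Example 4.3 (Dihedral conservation laws).** Lax pairs of size one are conservation laws, so these correspond to the smooth characters of $\mathfrak F$. Take $\mathfrak g=\mathfrak{sl}_2$, a dihedral group on the sphere with $\mathfrak g^G=0$, a generic pole orbit and $k=0$. Then $c$ is a commutator, and $\dim\mathfrak A/[\mathfrak A,\mathfrak A]=3$ by [10, Section 5.2.2]. Besides the constant laws and the standard series with densities $D_xh_i$, the system therefore has exactly three independent conservation laws.

### 4.2 Bäcklund Transformations

Primes refer to a second system, whose base Lie algebra may be different.

**Theorem 4.4.** Let $\mathcal E=\mathcal E(\mathfrak A,a,b)$ and $\mathcal E'=\mathcal E(\mathfrak A',a',b')$ have orders $N,N'\ge2$. They are related by a Bäcklund transformation if and only if there is an isomorphism $\Theta:L'\to L$ such that

1. $\Theta\,\mathfrak h'((z))=\mathfrak h((z))$;
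2. $\Theta a'\equiv a$ and $\Theta b'\equiv b$ modulo $\mathfrak h[[z]]$;
3. $\Theta\mathfrak A'$ is commensurable with $\mathfrak A$.

If $\mathcal E\times F\cong\mathcal E'\times F'$, then $\Theta$ can be chosen so that $\mathfrak A\cap\Theta\mathfrak A'$ has codimension at most $\dim F$ in $\mathfrak A$ and at most $\dim F'$ in $\Theta\mathfrak A'$. In particular, $\mathcal E\cong\mathcal E'$ implies $\Theta\mathfrak A'=\mathfrak A$.

*Proof.* Let $\tilde{\mathcal E}$ be the common covering. Adjoin both sets of potentials $h,h'$ to obtain an equation $\mathcal Z$, with ring of functions $\mathcal O$. Each truncation of $h'$ gives a covering of $\mathcal E$, and the lifts (5) are compatible with truncation. Thus Theorem 3.4 gives a smooth action $X$ of $\hat L$ on $\mathcal Z$. In the same way $\hat L'$ acts by $X'$. We call a series *deep* if its order is sufficiently large.

*Step 1: comparison of the root fields.* Let $j$ be large. A vector field which kills the coordinates of $F$, the $y_i$ and the $q_i$ with $i<j$ agrees on $\mathcal O(\tilde{\mathcal E})$ with $X(m)$, for a unique $m\in z^j\mathfrak m\otimes\mathcal O[[z]]$. Indeed, the equations for $m$ are triangular with invertible diagonal blocks.

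For deep $m'\in\mathfrak m'((z))$ we can therefore write
$$X'(m')=X(\tau m')\tag{12}$$
on $\mathcal O(\tilde{\mathcal E})$. The order of $\tau m'$ tends to infinity with that of $m'$. Taking brackets with $D_x$ and $D_t$ gives, for deep $m'$,
$$\tau[a',m']=(D_x+\operatorname{ad}a)\tau m',\qquad\tau[b',m']=(D_t+\operatorname{ad}b)\tau m'.\tag{13}$$
The first formula extends $\tau$ to a map $\mathfrak m'((z))\to\mathfrak m\otimes\mathcal O((z))$, and (12), (13) persist.

Equation (12) in fact holds on all of $\mathcal O$. Let $\delta(m')$ be the difference of its two sides, and let $\phi$ be a coefficient of $h$ or $h'$. Since $D_x\phi\in\mathcal O(\tilde{\mathcal E})$, we have $\delta([a',m'])\phi=D_x(\delta(m')\phi)$. Now $\delta(m')\phi=0$ for deep $m'$, hence for all $m'$.

Exchanging the two systems gives a map $\tau'$. By uniqueness on deep elements and by (13), the $\mathcal O$-linear extensions of $\tau$ and $\tau'$ are mutually inverse.

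*Step 2: the coefficients of $\tau$ are invariant.* Call a function *finite* if it lies in a finite dimensional $D_x$-stable vector space. Such a space is killed by $X_\alpha(f)$ for deep $f$, hence for all $f$ by (6). So $X(\hat L)$ and $X'(\hat L')$ kill all finite functions.

Write $\tau(fe'_\beta)=\sum_\alpha\tau_{\alpha\beta}(f)e_\alpha$, and put $\psi=\tau_{\alpha\beta}(1)$. By (13),
$$\tau_{\alpha\beta}(\beta(a')^i)=(D_x+\alpha(a))^i\psi,\qquad i\in\mathbb Z.\tag{14}$$
Thus $\psi$ determines $\tau_{\alpha\beta}$. Write $\beta(b')=\varpi(\beta(a'))$, where $\varpi(\kappa)=d'_\beta\kappa^{N'}+\cdots$ is a Laurent series in $\kappa^{-1}$. By Taylor's formula, the second equation of (13) becomes
$$\big(D_t+\alpha(b)-\varpi(\alpha(a))\big)\psi=\sum_{i\ge1}\frac{\varpi^{(i)}(\alpha(a))}{i!}D_x^i\psi.\tag{15}$$
The series $\varpi^{(i)}(\alpha(a))$ has order at least $i-N'$, with equality for $i=1$.

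Suppose $\psi\ne0$. Comparing lowest terms in (15) shows that $\alpha(b)-\varpi(\alpha(a))$ has order at least $1-N'$. Hence $N=N'$ and $d_\alpha=d'_\beta$. Divide (15) by $\varpi^{(1)}(\alpha(a))$. Since $N\geq2$, the result has the form
$$(D_x-c_0)\psi=\sum_{i\ge1}z^iP_i(D_x,D_t)\psi,$$
with $c_0\in\mathbb C$ and polynomials $P_i$ with constant coefficients. By induction, each coefficient of $\psi$ is killed by a power of $D_x-c_0$. By (14), all coefficients of $\tau m'$ are finite. The same holds for $\tau'$.

*Step 3: root spaces go to root spaces.* By Step 2 and (3), the element $v=\tau e'_\beta$ has the form $\psi_+e_\alpha+\psi_-e_{-\alpha}$. We have $X(m)=X'(\tau'm)$ with invariant coefficients, so a fixed power of $\operatorname{ad}X'(e'_\beta)=\operatorname{ad}X(v)$ kills every $X(m)$. Taking $m$ deep, we see that the same power of $\operatorname{ad}v$ kills $\mathfrak m$.

If $\psi_+\psi_-\neq0$, then $v$ is a nonzero semisimple element over the fraction field of $\mathcal O((z))$. It would then commute with $\mathfrak m$, which is impossible. So each $\beta$ has exactly one $\alpha$ with $\tau_{\alpha\beta}\ne0$.

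By (14), $\tau_{\alpha\beta}$ multiplies leading coefficients by that of $\psi$, up to nonzero constants. Its inverse has the same form, and $\mathcal O$ is a domain. Hence the leading coefficient of $\psi$ is a unit.

*Step 4: the isomorphism.* Let $I\subset\mathcal O$ be the ideal generated by the finite functions that vanish at the origin. Both actions descend to $\mathcal O/I$. There $X'(m')=X(\tau_0m')$, where $\tau_0$, the value of $\tau$ at the origin, is a bijection $\mathfrak m'((z))\to\mathfrak m((z))$.

Hence $\hat L$ and $\hat L'$ have the same image in the derivations of $\mathcal O/I$. The two kernels are ideals inside $\hat{\mathfrak A}$ and $\hat{\mathfrak A}'$, so they are central. Dividing the common image by its centre gives an isomorphism $\Theta:L'\to L$ extending $\tau_0$. It maps root spaces to root spaces, and so satisfies condition 1.

Evaluate (13) at the origin with $m'=e'_\beta$. This gives
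$$\alpha(\Theta a')=\alpha(a)+(D_x\psi/\psi)(0),\qquad\alpha(\Theta b')=\alpha(b)+(D_t\psi/\psi)(0).$$
By Step 3 the last terms lie in $\mathbb C[[z]]$. This is condition 2.

*Step 5: the lattices.* Consider the $v\in\hat{\mathfrak A}$ for which $X(v)$ vanishes at the origin of $\mathcal Y\times F$. They form a subspace of codimension at most $\dim F$. At the origin of $\mathcal Z$, such an $X(v)$ coincides with the field $\eta$ that translates $h'$ by some $n'\in\mathfrak h'_{k'}$.

The field $\eta$ commutes with $X$, by (5). Also $[\eta,X'(m')]=X'([n',m'])$, by Theorem 3.4. Thus $\tau[n',m']=\eta(\tau m')$ for deep $m'$. At the origin the right side equals $X(v)(\tau m')$, which vanishes by Step 2. Since $\tau_0$ is injective, $n'=0$.

So $X(v)$ vanishes at the origin of $\mathcal Z$. Any $v'\in\hat L'$ with the same action on $\mathcal O/I$ vanishes there too, and therefore lies in $\hat{\mathfrak A}'$. Hence the image of $v$ in $L$ lies in $\Theta\mathfrak A'$. By symmetry we obtain condition 3 and both bounds.

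*Step 6: the converse.* Identify $L'$ with $L$ through $\Theta$. Then $\mathfrak h'_j=\mathfrak h_j$. The algebra $L'_{k'}$ contains some $L_j$ and is spanned modulo $L_j$ by nilpotent elements. So $\mathcal Y(\mathfrak A')$ is again one of the spaces of Section 2.3 for $L$.

Put $\mathfrak B=\mathfrak A\cap\mathfrak A'$ and take $j$ large. By Lemma 2.5, the space $\mathcal Y(\mathfrak B)/\exp\mathfrak h_j$ covers $\mathcal E$ with the fields $\xi_a,\xi_b$, and it covers $\mathcal E'$ with the fields $\xi_{a'},\xi_{b'}$. Adjoin $x,t$ as fibre coordinates to both coverings.

The elements $a-a'$ and $b-b'$ normalise every $L_i$, so they have commuting holomorphic flows at every level. Conjugation by $\exp(x\xi_{a-a'}+t\xi_{b-b'})$ takes $\xi_a+\partial_x$ and $\xi_b+\partial_t$ to $\xi_{a'}+\partial_x$ and $\xi_{b'}+\partial_t$. This is the required Bäcklund transformation. ∎

### 4.3 The Reconstruction Question

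We return to Automorphic Lie Algebras. Let $\mathbb K$ be the function field of $\Sigma/G$, and let $R\subset\mathbb K$ be the ring of functions with poles only at the point $\Gamma$. Then $\mathfrak A$ is a finitely generated $R$-module. Its span $\mathbb K\mathfrak A$ is a $\mathbb K$-form of $\mathfrak g$, with completion $L$ at $\Gamma$.

**Corollary 4.5.** Let $\mathcal E$ be a system of an Automorphic Lie Algebra. Up to gauge equivalence and the addition of a scalar conservation law, every irreducible Lax pair of $\mathcal E$ is a tensor product of evaluations of $(A(a),A(b))$. The evaluations are taken at finitely many points $\lambda\in\Sigma\setminus\Gamma$, in irreducible representations of $\mathfrak g^{G_\lambda}$.

*Proof.* By Theorem 4.2, the Lax pair comes from an irreducible representation of $\mathfrak F$. The nilpotent summand acts by scalars. Neher, Savage and Senesi [18] show that every irreducible finite dimensional representation of $\mathfrak A$ is a tensor product of evaluation representations and a character. ∎

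In particular, a second reduction group for the same equation supplies no irreducible Lax pairs beyond those built from the first.

**Corollary 4.6.** Consider two Automorphic Lie Algebras and their systems of order at least two.

1. They have isomorphic systems if and only if they are isomorphic as complex Lie algebras.
2. They have systems related by a Bäcklund transformation if and only if there is an isomorphism $\mathbb K\mathfrak A\cong\mathbb K'\mathfrak A'$ lying over an isomorphism of pointed curves $(\Sigma/G,\Gamma)\cong(\Sigma'/G',\Gamma')$.
3. If both groups act by inner automorphisms, the condition in part 2 holds if and only if $\mathfrak g\cong\mathfrak g'$ and the pointed curves are isomorphic.

*Proof.* In part 1, necessity is Theorem 4.4. For sufficiency, note that an element of the centroid of $\mathfrak A$ is $R$-linear, because $\mathfrak A$ has trivial centre. It is therefore a scalar in $\mathbb K$ which is integral over $R$, so the centroid is $R$. An isomorphism of the algebras is thus semilinear over an isomorphism $R\cong R'$, and it extends to the completions. The two algebras then have the same systems.

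For part 2, let $\mathfrak B\subset\mathfrak A$ have finite codimension. Then $\mathbb K\mathfrak B=\mathbb K\mathfrak A$, and
$$\mathbb K^*=\{f\in\mathbb C((z)):f\mathfrak B\cap\mathfrak B\ne0\}.$$
Indeed, the ratio of two proportional equivariant maps is invariant. Conversely, if $f=f_1/f_2$ with $f_i\in R$, some nonzero $v\in\mathfrak A$ has $f_1v,f_2v\in\mathfrak B$.

The map $\Theta$ of Theorem 4.4 therefore matches the two fields, their valuations and the two forms. In the other direction, an isomorphism as in part 2 extends to the completions. Two finitely generated $R$-modules spanning $\mathbb K\mathfrak A$ are commensurable, so Theorem 4.4 applies.

In part 3 the forms are inner. The function field of a complex curve has dimension at most one, so its connected reductive groups have trivial first Galois cohomology [20]. Hence both forms are split. ∎

## Conclusions

### Summary of the Results

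For nonresonant systems the reconstruction question has a positive answer. All Lax pairs and pseudopotentials come from the Automorphic Lie Algebra and an explicit nilpotent algebra. In order at least two, the equation determines the algebra. A Miura-type transformation, meaning that one system covers another, gives an inclusion of lattices. Bäcklund equivalence is commensurability, compatible with the flows.

The isomorphism problem of [10] is therefore an equivalence problem for differential equations. For inner reduction groups on the sphere, nonisomorphic algebras give inequivalent systems. Yet each of these systems is related by a Bäcklund transformation to a system of the polynomial current algebra $\mathfrak g[z^{-1}]$. Algebras with outer automorphisms in the reduction group, or with a quotient curve of positive genus, never give systems in those Bäcklund classes.

### Open Questions and Research Directions

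Our flows lie in a split Cartan subalgebra at a single pole. The proofs do not cover Drinfeld–Sokolov systems, whose Cartan subalgebra is not split, or hyperbolic systems with flows at two different poles. We have also not treated flows violating (3), or transformations that change the independent variables. In the first two settings, the main task is to find a replacement for Lemma 3.2.
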